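# On separating $\mathrm P^{\mathrm{NP}}$ from $\mathrm P^{\mathrm{NP}[\log]}$, and $\mathrm P^{\mathrm{QMA}}$ from $\mathrm P^{\mathrm{QMA}[\log]}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study whether polynomially many adaptive queries to an NP or QMA oracle are more powerful than logarithmically many. Both $\mathrm P^{\mathrm{NP}}\ne\mathrm P^{\mathrm{NP}[\log]}$ and $\mathrm P^{\mathrm{QMA}}\ne\mathrm P^{\mathrm{QMA}[\log]}$ are widely believed. However, the standard argument for separating bounded query classes [Kadin, 1988] works only below $\log n$ queries.

We first show, for each $C\in\{\mathrm{NP},\mathrm{MA},\mathrm{QCMA},\mathrm{QMA},\mathrm{QMA}(2)\}$, that $\mathrm P^C=\mathrm P^{C[\log]}$ would make $C$ closed under complement on average. That is, under every samplable distribution, polynomial-size $C$-verifiers could certify the no-instances of any problem in $C$ with inverse polynomial error. In particular, Rudich's super-bits conjecture implies $\mathrm P^{\mathrm{NP}}\ne\mathrm P^{\mathrm{NP}[\log]}$. For NP we obtain an exact characterization: against non-uniform algorithms, $\mathrm P^{\mathrm{NP}}$ is hard on average for $\mathrm P^{\mathrm{NP}[\log]}$ if and only if it is hard on average for NP. We next show that subexponential hardness makes the hierarchy $\mathrm P^{C[\log]}\subseteq\mathrm P^{C[\log^2]}\subseteq\cdots$ strict. Finally, under the same assumption, the $O(s\log n)$ query bounds of [Gharibian, Rudolph, 2021] for query graphs of separator number or depth $s$ are optimal.

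## 1 Introduction

NP-completeness explains why optimal solutions are hard to find, but it does not measure the cost of learning their properties. The natural class for such questions is $\mathrm P^{\mathrm{NP}}$, polynomial time with an NP oracle. Krentel [Kre88] found that they come in two kinds. Questions about the length of an optimal traveling salesperson tour can be complete for $\mathrm P^{\mathrm{NP}}$. The same questions about the size of a maximum clique lie in $\mathrm P^{\mathrm{NP}[\log]}$, where only $O(\log n)$ queries are allowed.

**Are the two classes different?** Logarithmically many queries are equivalent to polynomially many non-adaptive ones [Hem89, BH91], so the question is whether adaptivity helps. A separation would imply $\mathrm P\ne\mathrm{NP}$. One therefore looks for an implausible consequence of equality.

For a constant number of queries, Kadin [Kad88] found one: if $q+1$ queries can be simulated by $q$, then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$. His argument uses about $2^q$ formulas, all of which must fit into one input. Its extensions [Wag88, Cha01] accordingly stop below $\log n$ queries. From there upward, the evidence known to us consists of oracle separations.

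**The quantum question.** Ambainis [Amb14] showed that APX-SIM, the problem of simulating a local measurement on a ground state, is complete for $\mathrm P^{\mathrm{QMA}[\log]}$. Gharibian and Rudolph [GR21] then asked whether this class equals $\mathrm P^{\mathrm{QMA}}$. Following Gottlob [Got95], they studied the graph of dependencies among the queries. They proved that $O(s\log n)$ queries suffice when this graph has separator number or depth $s$.

**This paper.** We give conditional negative answers to both questions. The assumption says nothing about oracles or adaptivity. It is an average-case form of $C\not\subseteq\mathrm{co}C/\mathrm{poly}$.

### 1.1 Our results

Let $\mathcal V:=\{\mathrm{NP},\mathrm{MA},\mathrm{QCMA},\mathrm{QMA},\mathrm{QMA}(2)\}$, and let $B,C\in\mathcal V$. A *distributional $B$-problem* is a problem in $B$ together with a samplable distribution. It is *hard for $C$* if, for some polynomial $p$, polynomial-size $C$-verifiers cannot decide its complement with error $1/p(n)$. Section 2.3 gives formal definitions.

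**1. Separating $\mathrm P^C$ from $\mathrm P^{C[\log]}$.** Our main result is the following.

**Theorem 1.1.** *If some distributional $B$-problem is hard for $C$, then $\mathrm P^B\not\subseteq\mathrm P^{C[\log]}$. This holds even if the $\mathrm P^{C[\log]}$ machine receives polynomial advice.*

Taking $B=C$, the equality $\mathrm P^C=\mathrm P^{C[\log]}$ would give short proofs of unsatisfiability on average, in the proof model of $C$. One source of hard problems is Rudich's conjecture that *super-bits* exist [Rud97]. These are pseudorandom generators that are secure against nondeterministic circuits.

**Corollary 1.2.** *If super-bits exist, then $\mathrm P^{\mathrm{NP}}\ne\mathrm P^{\mathrm{NP}[\log]}$. If super-bits against QMA exist, then $\mathrm P^{\mathrm{NP}}\not\subseteq\mathrm P^{\mathrm{QMA}[\log]}$. In that case $\mathrm P^{\mathrm{QMA}}\ne\mathrm P^{\mathrm{QMA}[\log]}$, and APX-SIM is not $\mathrm P^{\mathrm{NP}}$-hard under many-one reductions.*

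For NP, we can say exactly when the separation holds on average.

**Theorem 1.3.** *The following are equivalent.*

1. *Every distributional $\mathrm P^{\mathrm{NP}}$ problem is easy for $\mathrm P^{\mathrm{NP}[\log]}/\mathrm{poly}$.*
2. *Every distributional $\mathrm P^{\mathrm{NP}}$ problem is easy for $\mathrm{NP/poly}$.*

In words, if adaptivity is useless on average, then $\mathrm P^{\mathrm{NP}}$ falls all the way to nondeterministic circuits on average.

**2. A strict query hierarchy.** A quantitative version of the assumption separates the classes between $\mathrm P^{C[\log]}$ and $\mathrm P^C$.

**Theorem 1.4.** *Suppose some distributional $C$-problem is subexponentially hard for $C$. Then there is $\gamma>0$ such that $\mathrm P^{C[q']}\not\subseteq\mathrm P^{C[q]}$ whenever $q=o(q')$, the function $q'$ is polynomial-time computable, and $\log n\le q'(n)\le n^\gamma$ for large $n$. In particular,*
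$$\mathrm P^{C[\log]}\subsetneq\mathrm P^{C[\log^2]}\subsetneq\mathrm P^{C[\log^3]}\subsetneq\cdots\subsetneq\mathrm P^C .$$

**3. Optimal bounds for query graphs.** The upper bounds of [GR21] use $O(s\log n)$ queries and time $2^{O(s\log n)}$. We match their query count.

**Theorem 1.5.** *Consider the problem of evaluating $n$-node query graphs over $C$ of separator number at most $s(n)$, and the same problem for depth at most $s(n)$.*

1. *If some distributional $C$-problem is hard for $C$ and $s(n)\to\infty$, then neither problem is in $\mathrm P^{C[\log]}$.*
2. *If some distributional $C$-problem is subexponentially hard for $C$, then there is $\gamma>0$ with the following property. For $3\le s(n)\le n^\gamma$, neither problem can be solved with $o(s(n)\log n)$ queries to $C$ in time $2^{O(s(n)\log n)}$.*

All of these results are conditional. For $C=\mathrm{NP}$, our assumption implies $\mathrm{coNP}\not\subseteq\mathrm{NP/poly}$ and is not known to follow from it. We do not derive a worst-case collapse of the polynomial hierarchy.

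### 1.2 Techniques

**1. Scores can only rise.** As in [Got95, Amb14, GR21], we turn a $q$-query computation into a maximization problem. This gives two *scores* $c_0,c_1\in[0,1]$, each the maximum acceptance probability of a verifier. The score of the correct output leads by $\eta=2^{-O(q)}$.

Suppose part of the input is an instance of a hard problem. Replacing a random no-instance by a random yes-instance cannot noticeably lower either score, since otherwise a high score would certify no-instances. If the replacement also changes the output, a score must rise by about $\eta$. We would reach a contradiction if we could force more than $1/\eta$ such rises.

**2. Reusing instances.** The obstacle is the same as in Kadin's argument. An input of length $n$ holds fewer than $n$ instances, and each can be turned from "no" to "yes" only once. We need a way to reset them without lowering the score.

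Our hard problem has $k$ rows of $N$ instances. A hash of the answers in each row masks all later rows. Start with random rows, and turn about $\sqrt N$ instances of some row into yes-instances. This leaves only $O(1)$ bits of bias in that row. Now change about $\log(1/\eta)$ random answers in the *preceding* row. The mask changes, and hashing removes the bias: the used row is statistically indistinguishable from a fresh one.

Thus a row can be used about $\sqrt N/\log(1/\eta)$ times for each use of the row before it. With $k$ rows this forces $N^{\Omega(k)}$ rises, and hence $\Omega(k\log N)$ queries.

**3. From hard problems to hard pairs.** The reset needs distributions of yes- and no-instances that are both dense in the uniform distribution. This is where average-case hardness enters. We use a one-sided version of Impagliazzo's hard-core lemma [Imp95], and we handle samplable distributions by adapting the hashing method of Impagliazzo and Levin [IL90].

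### 1.3 Related work

**Bounded queries to NP.** The closest earlier result is Kadin's theorem [Kad88], later sharpened in, for example, [BF99]. Our observation that scores can only rise is a distributional form of his easy/hard argument. For *function* classes the question is settled: $\mathrm{FP}^{\mathrm{NP}}=\mathrm{FP}^{\mathrm{NP}[\log]}$ implies $\mathrm P=\mathrm{NP}$ [Kre88]. That proof relies on the length of the output and does not apply to decision problems.

Oracles separating $\mathrm P^{\mathrm{NP}}$ from $\mathrm P^{\mathrm{NP}[\log]}$ appear in [BH91] and, at every level of the polynomial hierarchy, in [Kra93]. The classes $\mathrm P^{\mathrm{NP}[\log^j]}$ were studied in [CS92]. The use of minimax to turn a compression procedure into non-uniform proofs of unsatisfiability recalls Drucker's work on instance compression [Dru15].

**Bounded queries to QMA.** It is known that $\mathrm P^{\mathrm{QMA}[\log]}\subseteq\mathrm{PP}$ [GY19], and that this class equals polynomial time with non-adaptive QMA queries [GPY20]. See [MPR26] for a recent study of oracle access to promise problems. We know of no earlier separation of $\mathrm P^{\mathrm{QMA}}$ from $\mathrm P^{\mathrm{QMA}[\log]}$ based on the hardness of problems in QMA.

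### 1.4 Open questions

First, does $\mathrm P^{\mathrm{NP}}=\mathrm P^{\mathrm{NP}[\log]}$ imply a worst-case collapse? We expect that this would require non-relativizing methods. Second, the verifiers we construct may accept a small fraction of yes-instances. Can they be made sound on all inputs? This would replace super-bits by the weaker demi-bits of [Rud97]. Third, does Theorem 1.3 hold for QMA, where queries may violate the promise?

## 2 Preliminaries

**Notation.** Logarithms are base 2, and $U$ is the uniform distribution on the set at hand. Distributions are viewed as functions, so sums and inequalities between them are pointwise. A distribution $D$ is *$\delta$-dense* if $\delta D\le U$. For a distribution $D$ on a finite set $Z$, put
$$\|D\|^2:=|Z|\sum_z D(z)^2 .$$
This is the second moment of the density of $D$ with respect to $U$. It is multiplicative on product distributions, and it is at most $1/\delta$ if $D$ is $\delta$-dense.

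### 2.1 Verifiers and scores

**Definition 2.1 (Circuits and scores).** A *$C$-circuit* receives a classical input $x$ and a proof. The proof is classical for NP, MA and QCMA, a quantum state for QMA, and a pair of unentangled states for QMA(2). The circuit is deterministic for NP, randomized for MA, and quantum otherwise. Its size includes the lengths of the input and the proof.

The *score* at $x$ is the maximum acceptance probability over all proofs. The circuit *accepts* $x$ if the score is at least $2/3$, and *rejects* $x$ if it is at most $1/3$. For NP, we instead let the circuit output a binary fraction in $[0,1]$. Its score is the largest output, and it accepts if the score is at least $1/2$ and rejects otherwise.

A circuit is *total* if it accepts or rejects every input. A *$C$-score of size $S$* is the score function of a $C$-circuit of size $S$.

Scores are closed under deterministic preprocessing of the input. We need three further closure properties.

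**Lemma 2.2.** *The following constructions can be carried out efficiently.*

*(a) If $g_1,\dots,g_r$ are $C$-scores and $\lambda_i\ge0$ are dyadic with sum at most 1, then $x\mapsto\max_a\sum_i\lambda_ig_i(x,a)$ is a $C$-score of polynomial size.*

*(b) Let $g$ be a $C$-score of size $S$, let $\alpha>\alpha'$, and let $\xi>0$. There is a $C$-score of size $\mathrm{poly}(S,1/(\alpha-\alpha'),\log(1/\xi))$ that is at least $1-\xi$ where $g\ge\alpha$, and at most $\xi$ where $g\le\alpha'$.*

*(c) Given $C$-circuits $Q_1,\dots,Q_r$, there is a $C$-circuit of polynomial size that accepts $x$ if for some $a$ all $Q_i$ accept $(x,a)$, and rejects $x$ if for every $a$ some $Q_i$ rejects $(x,a)$.*

*Proof.* (a) The prover sends $a$ and one proof for each $g_i$. The verifier measures $a$, picks $i$ with probability $\lambda_i$, and runs the $i$th circuit. With the remaining probability it rejects. Only one proof is read, so entangling the proofs does not help. For QMA(2), the first prover sends $a$, and each prover sends its half of every proof. The two halves remain unentangled after $a$ is measured. For NP, the circuit computes the sum directly.

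(b) This is error reduction. It is trivial for NP and follows by repetition for MA and QCMA. See [KSV02] for QMA and [HM13] for QMA(2).

(c) We may assume that $r$ is a power of two. Reduce each error to $1/(10r)$ and apply (a) with equal weights. The resulting score is at least $1-1/(10r)$ in the first case and at most $1-9/(10r)$ in the second. Now apply (b). ∎

### 2.2 Oracle machines and query graphs

We follow the conventions of [GR21]. A $C$-oracle is a promise problem in $C$, and it may answer *invalid* queries, those outside the promise, arbitrarily. A machine *solves* an instance if its output is right for all such answers. The class $\mathrm P^C$ consists of the promise problems solved in this way in polynomial time, and $\mathrm P^{C[q]}$ allows $O(q(n))$ queries. Machines are assumed to obey their time and query bounds on every sequence of answers.

A *query graph over $C$* is a directed acyclic graph with $n$ nodes and a unique sink. Each node holds a $C$-circuit of size $\mathrm{poly}(n)$, whose input is the list of answers at its parents. To *evaluate* the graph is to find the answer at the sink. Its depth is the length of a longest directed path. The only fact we use about the separator number is that it is at most the treewidth [Gru12, Theorem 9].

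### 2.3 Average-case hardness

**Definition 2.3.** A *distributional $B$-problem* is a sequence of $B$-circuits $Q_n$ and samplers $S_n$, all of size $\mathrm{poly}(n)$. The sampler is a deterministic circuit that maps random bits to inputs of $Q_n$. Every output of $S_n$ must be accepted by $Q_n$ (a yes-instance) or rejected by $Q_n$ (a no-instance).

A *$C$-refuter* is a $C$-circuit that is meant to accept the no-instances and reject the yes-instances. Its *error* is the probability that it fails to do so on a sample.

- The problem is *hard for $C$* if, for some polynomial $p$, no polynomial-size family of $C$-refuters has error at most $1/p(n)$ for all large $n$.
- It is *subexponentially hard for $C$* if, for some polynomial $p$, some $\zeta>0$ and infinitely many $n$, no $C$-refuter of size $2^{n^\zeta}$ has error at most $1/p(n)$.

A *distributional $\mathrm P^{\mathrm{NP}}$ problem* is defined in the same way, with $Q_n$ a deterministic circuit with SAT gates. It is *easy* for a non-uniform class if, for every polynomial $p$, some algorithm of that class decides it with error at most $1/p(n)$ for all large $n$.

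**Definition 2.4.** A polynomial-size family $G_n:\{0,1\}^n\to\{0,1\}^{n+1}$ is a *super-bit against $C$* if, for some $\zeta>0$ and all large $n$, every $C$-circuit of size $2^{n^\zeta}$ satisfies
$$\Pr[\text{it accepts }U]-\Pr[\text{it does not reject }G_n(U)]<1/10 .$$

Rudich's super-bits [Rud97] satisfy this for $C=\mathrm{NP}$, with $2^{-n^\zeta}$ in place of $1/10$. His candidate is based on subset sum.

## 3 The problem CHAIN

We now define the problem used in all our separations.

**Definition 3.1 ($\mathrm{CHAIN}_B$).** Let $Q$ be a total $B$-circuit on $m$ input bits, and let $L(x)\in\{0,1\}$ indicate whether $Q$ accepts $x$. Put $X:=\mathbb F_2^m$ and $Z_j:=X^{jN+1}$.

For $j\ge1$, write an element of $Z_j$ as $(y,z)$, where $y\in X^N$ is a *row* and $z\in Z_{j-1}$. Let $L(y)\in\mathbb F_2^N$ be the vector of answers to the row. Given linear maps $A_j:\mathbb F_2^N\to Z_{j-1}$, called *keys*, define
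$$f_0:=L,\qquad f_j(y,z):=f_{j-1}\bigl(z+A_jL(y)\bigr).$$

An instance of $\mathrm{CHAIN}_B$ consists of numbers $1\le k\le N$, a circuit $Q$ as above of size at most $N$, keys $A_1,\dots,A_k$, and a point $z\in Z_k$. It is padded to length $N^6$, which suffices for large $N$. The answer is $f_k(z)$. A *random instance* with parameters $(N,k,Q)$ has uniformly random keys and a uniformly random point $z$.

Evaluating $f_k$ takes $k$ rounds of $N$ parallel queries to $L$, followed by one last query. Hence $\mathrm{CHAIN}_B\in\mathrm P^B$. The standard census method [Hem89] gives a better bound. Put $\ell:=\lceil\log(N+1)\rceil$.

**Lemma 3.2.** *$\mathrm{CHAIN}_B$ can be solved in polynomial time with $k\ell+1$ queries to $B$. All queries are valid, and the answer to the last one is the output.*

*Proof.* Let $n_i$ be the number of yes-answers in round $i$. Given $n_1,\dots,n_{i-1}$, we find $n_i$ by binary search with $\ell$ queries of the following form:

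> Are there $a_1,\dots,a_i\in\{0,1\}^N$, of weights $n_1,\dots,n_{i-1}$ and at least $t$, such that when these are used as the answers in rounds $1,\dots,i$, every string given the answer 1 lies in $L$?

By induction, the weights force $a_1,\dots,a_{i-1}$ to be the true answers. The query is a valid $B$-query by Lemma 2.2(c), because $Q$ is total. The last query uses all $k$ weights and also requires the final string to lie in $L$. ∎

**Lemma 3.3.** *For large $N$ and $k\le N^{1/10}$, an instance of $\mathrm{CHAIN}_B$ reduces in time $\mathrm{poly}(N)$ to a query graph over $B$ with $N^2$ nodes and depth $k$. It also reduces to one with $N^2$ nodes and separator number at most $2k+1$.*

*Proof.* For the first graph, take one node for each of the $kN+1$ queries to $L$, with edges from each node to all nodes in later rounds.

For the second, put trivial queries in front of those of Lemma 3.2, so that they form $\ell$ blocks of $k+1$ queries. Define graphs $H_1,\dots,H_\ell$ recursively. The graph $H_i$ has a *top block*, a copy of block $i$ in which each node points to all later nodes. It also has fresh copies of $H_1,\dots,H_{i-1}$, with all edges from their top blocks to the top block of $H_i$.

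Since all queries are valid, all copies of a block give the same answers. Each node can therefore compute its query from its parents. The graph $H_\ell$ has $(k+1)2^{\ell-1}\le N^2$ nodes. Its blocks form a tree, and the unions of adjacent blocks give a tree decomposition of width $2k+1$.

In both cases, add dummy nodes pointing to the sink until there are $N^2$ nodes. ∎

## 4 Query lower bounds for CHAIN

We first state the main technical theorem and derive the results of Section 1.1 from it. The machine in the statement may be non-uniform, with its advice counted in its running time.

**Theorem 4.1.** *Fix $B,C\in\mathcal V$, a distributional $B$-problem, and a polynomial $p$. There is a constant $d$ such that for every large $n$, with $N:=n^d$, there is a list of at most $N$ total $B$-circuits of size at most $N$ with the following property.*

*Let $1\le k\le N^{1/10}$. Suppose a machine runs in time $T$ and makes $q\le(k\log N)/20$ queries to a $C$-oracle. Suppose also that, for each $Q$ in the list, it solves a random instance of $\mathrm{CHAIN}_B$ with parameters $(N,k,Q)$ except with probability $3^{-k}/N$. Then the problem has, at index $n$, a $C$-refuter of size $\mathrm{poly}(N,T,2^q)$ and error at most $1/p(n)$.*

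*Proof of Theorem 1.1.* If $\mathrm P^B\subseteq\mathrm P^{C[\log]}$, possibly with advice, then all instances of $\mathrm{CHAIN}_B$ are solved in polynomial time with at most $c\log N$ queries, for some constant $c\ge1$. Theorem 4.1 with $k=\lceil20c\rceil$ gives polynomial-size refuters for every distributional $B$-problem and every $p$. ∎

*Proof of Corollary 1.2.* Let $G$ be a super-bit against $C$. Consider the NP problem of membership in the range of $G_n$, under the equal mixture of $U$ and $G_n(U)$. A refuter with error at most $1/10$ errs with probability at most $1/5$ on each component. It therefore accepts $U$ with probability at least $1/2-1/5$, and fails to reject $G_n(U)$ with probability at most $1/5$. The difference is at least $1/10$, so the problem is subexponentially hard for $C$. Now apply Theorem 1.1 with $B=\mathrm{NP}$. The last claim follows because APX-SIM lies in $\mathrm P^{\mathrm{QMA}[\log]}$ [Amb14]. ∎

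*Proof of Theorem 1.3.* Statement 2 implies statement 1, using a single query. Assume statement 1.

We first show that no distributional NP-problem is hard for NP. Fix such a problem and a polynomial $p$, and take $N$ and the list from Theorem 4.1. Sample $Q$ from the list and $k\le\log N$, giving each pair probability at least $N^{-2}$. Then sample a random instance of $\mathrm{CHAIN}_{\mathrm{NP}}$ with these parameters. This is a distributional $\mathrm P^{\mathrm{NP}}$ problem. So some polynomial-time machine with advice solves it with error $N^{-4}$, using $c\log N$ queries for a constant $c\ge1$. Conditioned on $k=\lceil20c\rceil$ and any $Q$, its error is at most $N^{-2}\le3^{-k}/N$. Theorem 4.1 gives the required refuters.

Now fix a distributional $\mathrm P^{\mathrm{NP}}$ problem and a polynomial $p$. Take a machine that solves it with error $1/(2p)$ and $q=O(\log n)$ queries. Each of the fewer than $2^q$ answer prefixes $a$ determines a query $\varphi_a(x)$. Sampling $x$, and each prefix $a$ with probability at least $2^{-q}$, gives a distributional NP-problem. Choose a refuter for it with error $2^{-q}/(2p)$.

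Except with probability $1/(2p)$ over $x$, this refuter is right on every $\varphi_a(x)$. A nondeterministic circuit can now guess an accepting answer string, check each answer 1 with a witness, and check each answer 0 with the refuter. Its error is at most $1/p$. ∎

*Proof of Theorem 1.4.* Let $p$ and $\zeta$ witness subexponential hardness, and take $d$ from Theorem 4.1. Choose $\gamma<\min\{1/60,\zeta/(6d)\}$. Restrict $\mathrm{CHAIN}_C$ to
$$k=\lceil q'(N^6)/\log N^6\rceil .$$
By Lemma 3.2, the restricted problem is in $\mathrm P^{C[q']}$. If it were in $\mathrm P^{C[q]}$, then $(k\log N)/20$ queries would suffice for large $N$. Theorem 4.1 would then give refuters of size $2^{O(N^{6\gamma})}<2^{n^\zeta}$ for all large $n$, a contradiction. ∎

*Proof of Theorem 1.5.* For part 1, an algorithm in $\mathrm P^{C[\log]}$ and Lemma 3.3 solve $\mathrm{CHAIN}_C$ with $c\log N$ queries, for each constant $k$ and all large $N$. Here $c\ge1$ does not depend on $k$. Take $k=\lceil20c\rceil$ in Theorem 4.1.

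For part 2, choose $\gamma$ as in the previous proof and put $k=\lfloor(s(N^2)-1)/2\rfloor$, so that $k\ge s(N^2)/4$. By Lemma 3.3, the supposed algorithm solves $\mathrm{CHAIN}_C$ with $o(k\log N)$ queries in time $2^{O(k\log N)}$. Theorem 4.1 then gives refuters of size $2^{O(N^{2\gamma}\log N)}<2^{n^\zeta}$, a contradiction. ∎

**Organization of the proof of Theorem 4.1.** Step 1 turns the machine into two scores. Step 2, the main step, shows that these scores cannot both be monotone. Step 3 turns the failure of monotonicity into a refuter for the uniform distribution. Step 4 handles samplable distributions, and Step 5 combines the pieces.

### 4.1 Step 1: From queries to scores

The next lemma uses the weighting method of [Got95, Amb14, GR21]. We add a small bonus that records the output.

**Lemma 4.2.** *Suppose a machine runs in time $T$ and makes at most $q$ queries to a $C$-oracle. Put $\eta:=4^{-q}/8$. There are $C$-scores $c_0,c_1$ of size $\mathrm{poly}(T,q)$ such that $|c_1-c_0|\le\eta$ on all inputs, and $c_b-c_{1-b}=\eta$ on every input that the machine solves with answer $b$.*

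*Proof.* Assume the machine makes exactly $q$ queries. Reduce the error of the oracle's verifier to $1/10$. Fix an input. For an answer string $a\in\{0,1\}^q$, let $\sigma_i(a)$ be the score of the $i$th query when the earlier answers are $a_1,\dots,a_{i-1}$. Define
$$W(a):=\sum_{i=1}^q4^{-i}\Bigl(a_i\sigma_i(a)+\frac{1-a_i}2\Bigr),\qquad c_b:=\max_a\Bigl(W(a)+\eta\cdot\mathbf 1[\text{the output on }a\text{ is }b]\Bigr).$$
These are scores by Lemma 2.2(a). Both lie in $[W^*,W^*+\eta]$, where $W^*:=\max_aW(a)$.

Suppose $a$ answers a valid query wrongly, say query $i$. Change $a_i$, and choose each later answer in turn to maximize its own term. Term $i$ gains at least $\frac25 4^{-i}$. Each later term $j$ loses at most $\frac12 4^{-j}$, for a total loss of at most $\frac16 4^{-i}$. Hence $W(a)\le W^*-\eta$.

If the machine solves the input with answer $b$, then every string with output $1-b$ answers some valid query wrongly. It follows that $c_b=W^*+\eta$ and $c_{1-b}=W^*$. ∎

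### 4.2 Step 2: Monotone scores cannot decide CHAIN

The reset rests on the following form of the leftover hash lemma [ILL89]. The Fourier argument is standard (cf. [DS05]).

**Lemma 4.3.** *Let $w$ have distribution $V$ on a finite $\mathbb F_2$-vector space $Z$. Let $e\in\mathbb F_2^N$ be independent of $w$, with collision probability $\pi:=\sum_u\Pr[e=u]^2$. For a uniformly random linear map $A:\mathbb F_2^N\to Z$, the expected statistical distance between $w+Ae$ and $U$ is at most $\frac12\sqrt{\|V\|^2\pi}$.*

*Proof.* Put $\hat V(\xi):=\mathbb E(-1)^{\langle\xi,w\rangle}$ and $\hat e(u):=\mathbb E(-1)^{\langle u,e\rangle}$. For fixed $A$, Cauchy–Schwarz and Parseval bound the distance by
$$\frac12\Bigl(\sum_{\xi\ne0}\hat V(\xi)^2\,\hat e(A^{\mathsf T}\xi)^2\Bigr)^{1/2}.$$
For $\xi\ne0$, the vector $A^{\mathsf T}\xi$ is uniform, so $\mathbb E_A\,\hat e(A^{\mathsf T}\xi)^2=\pi$. Also $\sum_\xi\hat V(\xi)^2=\|V\|^2$. Jensen's inequality completes the proof. ∎

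For the rest of this step, fix $L:X\to\{0,1\}$ and $\delta$-dense distributions $D_0,D_1$ on $X$, with $D_b$ supported on $L^{-1}(b)$. Their supports are disjoint, so $\delta D_0+\delta D_1\le U$.

A *section* of $c:Z_j\to[0,1]$ is a function $x\mapsto c(z+\iota(x))$ on $X$, where $z\in Z_j$ is fixed and $\iota$ places $x$ in one of the $jN+1$ coordinates. We call $c$ *$\varepsilon$-monotone* if every section $g$ satisfies
$$\mathbb E_{D_1}g\ge\mathbb E_{D_0}g-\varepsilon .$$

A *pair on $Z_j$* assigns to every choice of keys $A_1,\dots,A_j$ two functions $c_0,c_1:Z_j\to[0,1]$ with $|c_1-c_0|\le\eta$. The pair is $\varepsilon$-monotone if all these functions are. Its *error* is the probability, over uniform keys and uniform $z$, that
$$c_{f_j(z)}(z)-c_{1-f_j(z)}(z)\ne\eta .$$

**Lemma 4.4 (Reset Lemma).** *Let $0<\eta\le1$, and put*
$$J:=2\ln\frac4{\delta\eta},\qquad\varepsilon:=\frac{\delta\eta}{4J},\qquad R:=\Bigl\lfloor\frac{\sqrt{\delta N/2}}{J}\Bigr\rfloor .$$
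*If $R\ge2$ and $\delta\eta R^k>4$, then every $\varepsilon$-monotone pair on $Z_k$ has error greater than $\delta^23^{-k}/64$.*

*Proof.* Put $\tau:=J/N$. Since $J\ge1$ and $R\ge2$, we have $\delta N\ge2$. Hence
$$\tau\le R\tau\le\sqrt{\delta/(2N)}\le\delta/2 .$$
For $0\le t\le R$, define
$$P_t:=U+t\tau(D_1-D_0).$$
This is a distribution on $X$ with $P_t\ge\tau D_0$ and $P_t\ge\delta D_1$. Moreover,
$$\|P_t\|^2=1+(t\tau)^2\bigl(\|D_0\|^2+\|D_1\|^2\bigr)\le1+\frac{2(R\tau)^2}{\delta}\le1+\frac1N ,$$
so the distribution $P_t^N$ on rows has $\|P_t^N\|^2\le3$. Define distributions $V_j$ on $Z_j$ by
$$V_0:=U+\delta(D_1-D_0),\qquad V_j:=P_R^N\times U\quad(j\ge1).$$
Then $\|V_j\|^2\le3$ for all $j$.

We prove by induction on $j$ that every $\varepsilon$-monotone pair on $Z_j$ with error $\beta$ satisfies
$$\mathbb E_{V_j}c_1-\mathbb E_Uc_1\ \ge\ \delta\eta+R^j\eta\Bigl(\frac\delta2-2\sqrt{3^j\beta}\Bigr).\tag{1}$$
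All expectations include the uniformly random keys. This proves the lemma: if $j=k$ and $\beta\le\delta^23^{-k}/64$, then the right side exceeds $\delta\eta R^k/4>1$, which is impossible.

**Base case.** For $j=0$, the left side of (1) equals
$$\delta\Bigl[\mathbb E_{D_1}(c_1-c_0)+\bigl(\mathbb E_{D_1}c_0-\mathbb E_{D_0}c_0\bigr)+\mathbb E_{D_0}(c_0-c_1)\Bigr].$$
The middle term is at least $-\varepsilon$. In the outer terms, the integrand equals $\eta$ except at error points, where it is at least $-\eta$. Since $\delta D_0+\delta D_1\le U$, the total is at least
$$2\delta\eta-\delta\varepsilon-2\eta\beta\ \ge\ \tfrac32\delta\eta-2\eta\sqrt\beta ,$$
which is (1).

**Inductive step.** Write $A:=A_j$, and define
$$\Phi_t:=\mathbb E\,c_1(y,z),\qquad y\sim P_t^N,\quad z\sim U .$$
The left side of (1) is $\Phi_R-\Phi_0$. For $0\le t<R$, we pass from $\Phi_t$ to $\Phi_{t+1}$ in three moves.

*Move 1: use the later rows.* Fix $A$ and $y$. The functions
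$$w\mapsto c_b\bigl(y,\,w+AL(y)\bigr),\qquad b\in\{0,1\},$$
form a pair on $Z_{j-1}$. It is $\varepsilon$-monotone, because its sections are sections of the original pair. Let $\beta_{A,y}$ be its error. Since $f_j(y,w+AL(y))=f_{j-1}(w)$, the average of $\beta_{A,y}$ over uniform $A$ and uniform $y$ is $\beta$. For $y\sim P_t^N$, Cauchy–Schwarz therefore gives
$$\mathbb E\sqrt{\beta_{A,y}}\le\|P_t^N\|\sqrt\beta\le\sqrt{3\beta}.$$

Apply the induction hypothesis for each $A$ and $y$, and average. For uniform $w$, the point $w+AL(y)$ is uniform. So with $y\sim P_t^N$ and $w\sim V_{j-1}$ independent,
$$\mathbb E\,c_1\bigl(y,w+AL(y)\bigr)\ge\Phi_t+\Gamma,\qquad\Gamma:=\delta\eta+R^{j-1}\eta\Bigl(\frac\delta2-2\sqrt{3^j\beta}\Bigr).\tag{2}$$

*Move 2: turn a few no-instances into yes-instances.* Generate $y$ together with a second row $y'$ and a vector $e\in\mathbb F_2^N$, independently in each coordinate $i$:

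- With probability $\tau$, set $e_i=1$ and draw $y_i\sim D_0$ and $y'_i\sim D_1$ independently.
- Otherwise, set $e_i=0$ and draw $y_i=y'_i$ from $(P_t-\tau D_0)/(1-\tau)$.

Then $y\sim P_t^N$, $y'\sim P_{t+1}^N$, and $L(y)=L(y')+e$.

Condition on the keys, on $w$, on $e$, and on the coordinates with $e_i=0$. This fixes $L(y)$, and hence the second argument of $c_1$ in (2). Replace the remaining coordinates of $y$ by those of $y'$, one at a time. By monotonicity, each replacement lowers the expectation by at most $\varepsilon$. The expected number of replacements is $\tau N=J$, and $J\varepsilon=\delta\eta/4$. Thus
$$\mathbb E\,c_1\bigl(y',\,w+Ae+AL(y')\bigr)\ge\Phi_t+\Gamma-\frac{\delta\eta}4 .\tag{3}$$

*Move 3: reset the later rows.* Given $y'$, the bits $e_i$ are independent, and $e_i=1$ with probability
$$r_i:=\frac{\tau D_1(y'_i)}{P_{t+1}(y'_i)}\le\frac\tau\delta\le\frac12 .$$
The collision probability of $e$ given $y'$ is therefore
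$$\pi(y')=\prod_i\bigl(1-2r_i(1-r_i)\bigr)\le\prod_i(1-r_i).$$
The $r_i$ are independent and have mean $\tau$, so $\mathbb E\,\pi(y')\le(1-\tau)^N\le\exp(-J)$.

Given $y'$, the variables $w$, $e$ and $A$ are independent. By Lemma 4.3 and Jensen's inequality, the statistical distance between $w+Ae$ and $U$, averaged over $y'$ and $A$, is at most
$$\tfrac12\sqrt{3\exp(-J)}\le\exp(-J/2)=\frac{\delta\eta}4 .$$
Adding $AL(y')$ does not change this distance. Since $c_1$ takes values in $[0,1]$, the left side of (3) is at most $\Phi_{t+1}+\delta\eta/4$.

Together, the three moves give $\Phi_{t+1}\ge\Phi_t+\Gamma-\delta\eta/2$. Summing over $t$,
$$\Phi_R-\Phi_0\ \ge\ \frac{R\,\delta\eta}2+R^j\eta\Bigl(\frac\delta2-2\sqrt{3^j\beta}\Bigr).$$
Since $R\ge2$, this proves (1). ∎

### 4.3 Step 3: Refuters for the uniform distribution

We now follow the minimax proof of the hard-core lemma, due to Nisan (see [Imp95]). It uses only nonnegative combinations of scores, which is why the result is again a verifier.

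**Lemma 4.5.** *Let $N$ be large, let $1\le k\le N^{1/10}$, and let $Q$ be a total $B$-circuit of size at most $N$. Suppose a machine with running time $T$ and $q\le(k\log N)/20$ queries to $C$ solves a random instance with parameters $(N,k,Q)$ except with probability $3^{-k}/N$. Then the language $L$ of $Q$ has a $C$-refuter of size $\mathrm{poly}(N,T,2^q)$ with error at most $2N^{-1/8}$ under the uniform distribution.*

*Proof.* Put $\delta:=N^{-1/8}$. If $L$ or its complement has measure less than $\delta$, a constant circuit suffices. So assume that $\delta$-dense distributions $D_0,D_1$ as in Step 2 exist.

Apply Lemma 4.2, and hardwire $N$, $k$ and $Q$. This gives a pair on $Z_k$ with
$$\eta=4^{-q}/8\ge N^{-k/10}/8$$
and error at most $3^{-k}/N\le\delta^23^{-k}/64$. In the notation of Lemma 4.4, we have $J=O(N^{1/10}\log N)$. Hence $R\ge N^{1/4}$ for large $N$, and
$$\delta\eta R^k\ge\tfrac18N^{-1/8-k/10+k/4}\ge\tfrac18N^{1/40}>4 .$$
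By Lemma 4.4, the pair is not $\varepsilon$-monotone for any choice of $D_0,D_1$. Here $1/\varepsilon=\mathrm{poly}(N,2^q)$.

Let $\mathcal G$ be the finite set of all sections of $c_0$ and $c_1$, over all keys. Each is a $C$-score of size $\mathrm{poly}(N,T)$. We have shown that for every $(D_0,D_1)$, some $g\in\mathcal G$ satisfies $\mathbb E_{D_0}g-\mathbb E_{D_1}g>\varepsilon$. The pairs $(D_0,D_1)$ form a polytope, and this expression is linear on it. By the minimax theorem, one convex combination $\bar g$ of members of $\mathcal G$ satisfies
$$\mathbb E_{D_0}\bar g-\mathbb E_{D_1}\bar g\ge\varepsilon\qquad\text{for all }(D_0,D_1).$$

Choose $D_0$ by giving no-instances the largest allowed weight, $2^{-m}/\delta$, in increasing order of $\bar g$, until the total mass is 1. Choose $D_1$ in the same way from the yes-instances, in decreasing order of $\bar g$. Put $\alpha:=\mathbb E_{D_0}\bar g$. The strings that receive full weight have uniform measure at most $2\delta$. Every other no-instance has $\bar g\ge\alpha$, and every other yes-instance has $\bar g\le\alpha-\varepsilon$.

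By Hoeffding's inequality and a union bound over $X$, some average of $O(m/\varepsilon^2)$ members of $\mathcal G$ is within $\varepsilon/4$ of $\bar g$ everywhere. We may take their number to be a power of two. This average is a score by Lemma 2.2(a). Lemma 2.2(b), with thresholds $\alpha-\varepsilon/4$ and $\alpha-3\varepsilon/4$, turns it into the required refuter. ∎

### 4.4 Step 4: Samplable distributions

We adapt the reduction of [IL90]. That reduction tries every hash length and discards wrong answers by checking witnesses. A refuter has no such check. Instead, we make the prover refute all hash lengths up to one that it cannot understate.

**Lemma 4.6.** *Let $Q$ be a $B$-circuit, and let $S$ be a sampler all of whose outputs are accepted or rejected by $Q$. Suppose both have size at most $s$. Let $K\ge2$ be a power of two, and put $\rho:=s+\log K$. There are languages $L_0,\dots,L_\rho$, defined by total $B$-circuits of size $\mathrm{poly}(\rho)$, with the following property.*

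*If every $L_\kappa$ has a $C$-refuter of size $M$ and error at most $K^{-4}$ under the uniform distribution, then $(Q,S)$ has a $C$-refuter of size $\mathrm{poly}(M,\rho)$ and error at most $4(\rho+1)/K$.*

*Proof.* Pad the sampler so that it takes $\rho$ random bits. Every output $x$ then has probability $\mu(x)\ge K2^{-\rho}$.

Let $r:\mathbb F_2^\rho\to\mathbb F_2^\rho$ be a uniformly random affine map. Index its domain by $1,\dots,2^\rho$, and put $x_j:=S(r(j))$. The $x_j$ are pairwise independent samples. Let $h$ be an independent, uniformly random affine map from instances to $\mathbb F_2^{\rho+\log K}$, and let $h_\kappa$ denote its first $\kappa+\log K$ output bits. Both maps are described by uniformly random strings. For $v\in\mathbb F_2^{\kappa+\log K}$, define
$$(r,h,v)\in L_\kappa\iff\text{some }j\le2^\kappa\text{ has }h_\kappa(x_j)=v\text{ and }x_j\text{ a yes-instance}.$$
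Every $x_j$ is accepted or rejected by $Q$, so $L_\kappa$ has a total $B$-circuit by Lemma 2.2(c).

For fixed $r$ and $h$, our refuter works as follows on input $x$. It asks for an index $j$ with $x_j=x$. It then requires the refuter of $L_\kappa$ to accept $(r,h,h_\kappa(x))$ for every $\kappa\le\lceil\log j\rceil$. This is a $C$-circuit by Lemma 2.2(c).

Let $\kappa(x)$ be the least integer with $2^{\kappa(x)}\mu(x)\ge K$. Then $1\le\kappa(x)\le\rho$, and $\mu(x)<2K2^{-\kappa}$ for all $\kappa\le\kappa(x)$. Consider three events over $x\sim\mu$, $r$ and $h$.

1. *No $j\le2^{\kappa(x)}$ has $x_j=x$.* The expected number of such $j$ is at least $K$. By Chebyshev's inequality, this event has probability at most $1/K$.

2. *For some $\kappa\le\kappa(x)$ and $j\le2^\kappa$, we have $x_j\ne x$ but $h_\kappa(x_j)=h_\kappa(x)$.* By a union bound, this has probability at most $(\rho+1)/K$.

3. *For some $\kappa\le\kappa(x)$, the refuter of $L_\kappa$ errs on $(r,h,h_\kappa(x))$.* Fix $\kappa$, and let $\nu$ be $\mu$ restricted, without normalizing, to the $x$ with $\kappa(x)\ge\kappa$. The induced measure on triples $(r,h,h_\kappa(x))$ has a density with respect to $U$ whose second moment is
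$$2^\kappa K\sum_{x,x'}\nu(x)\nu(x')\Pr[h_\kappa(x)=h_\kappa(x')]\le1+2^\kappa K\sum_x\nu(x)^2\le4K^2 .$$
By Cauchy–Schwarz, this measure gives the error set weight at most $\sqrt{4K^2K^{-4}}=2/K$. The event therefore has probability at most $2(\rho+1)/K$.

Suppose none of these events occurs. Let $j^*$ be the first index with $x_{j^*}=x$, and put $\kappa^*:=\lceil\log j^*\rceil\le\kappa(x)$.

If $x$ is a no-instance, then $(r,h,h_\kappa(x))\notin L_\kappa$ for all $\kappa\le\kappa^*$. All these triples are accepted, so the prover succeeds with $j=j^*$.

If $x$ is a yes-instance, then any index offered by the prover is at least $j^*$, so the triple for $\kappa^*$ is checked. It lies in $L_{\kappa^*}$ and is rejected. Hence $x$ is rejected.

The three events have total probability at most $4(\rho+1)/K$. Fix $r$ and $h$ for which the error is at most this average. ∎

### 4.5 Step 5: Completing the proof

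*Proof of Theorem 4.1.* Let $s=\mathrm{poly}(n)$ bound the sizes of $Q_n$ and $S_n$. Choose a power of two $K=\mathrm{poly}(n)$ with $4(\rho+1)/K\le1/p(n)$, where $\rho=s+\log K$. The list consists of the circuits for $L_0,\dots,L_\rho$ from Lemma 4.6. Choose $d$ so that, for large $n$, the number $N=n^d$ bounds both the length of the list and the sizes of its circuits, and $2N^{-1/8}\le K^{-4}$.

Given a machine as in the theorem, Lemma 4.5 yields for each $L_\kappa$ a $C$-refuter of size $\mathrm{poly}(N,T,2^q)$ and error at most $K^{-4}$. Lemma 4.6 combines these into a $C$-refuter for $(Q_n,S_n)$ of size $\mathrm{poly}(N,T,2^q)$ and error at most $1/p(n)$. ∎
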